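\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{cor}{Corollary} \newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\mult}{\mathop{\rm mult}}

\begin{document}

\begin{center}
{\large Cycle Indices of Band Matrices in the Finite Classical Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper studies products of two staggered block diagonal matrices with independent uniform blocks in a finite general linear, unitary, symplectic, or orthogonal group of dimension $n$. Blocks of size $C(\log n)^3$ suffice for the entire conjugacy class of the product to be close in total variation to that of a uniform element. This holds over every finite field, and it fails for blocks smaller than a multiple of $\log n$. The cycle indices of the classical groups therefore also govern very narrow band matrices. Applications are given to the characteristic polynomial, the order, and the long time behavior of periodic Clifford circuits.
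\end{abstract}

\section{Introduction and Background} \label{Intro}

A cycle index is a generating function for the conjugacy class of a uniformly chosen group element. The idea goes back to Polya \cite{Polya} for the symmetric groups. In $GL(n,q)$ the class of $g$ is described by partitions $\lambda_\phi(g)$, one for each monic irreducible polynomial $\phi\neq z$. Write $c_\phi(\lambda)$ for the number of automorphisms of the module $\bigoplus_i \mathbb{F}_q[z]/(\phi^{\lambda_i})$, and take variables $x_{\phi,\lambda}$ with $x_{\phi,\emptyset}=1$.

\begin{theorem} (Kung \cite{Kung}, Stong \cite{St1}) \label{KS}
\[ 1+\sum_{n\geq 1}\frac{u^n}{|GL(n,q)|}\sum_{g\in GL(n,q)}\prod_{\phi}x_{\phi,\lambda_\phi(g)}
=\prod_{\phi}\sum_\lambda x_{\phi,\lambda}\frac{u^{|\lambda|\deg\phi}}{c_\phi(\lambda)}. \]
\end{theorem}

Fulman \cite{Ful} found the corresponding factorizations for the unitary, symplectic, and orthogonal groups. These formulas give a detailed picture of a typical matrix. Their proofs count conjugacy classes exactly, so they apply only to the uniform distribution. A basic question is how far the picture persists for matrices built from much less randomness.

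For matrices with independent entries, Luh, Meehan, and Nguyen \cite{LMN}, Eberhard \cite{Eb}, and Shen \cite{Shen} proved universality results about prescribed irreducible factors. The closest result to ours is due to M\'esz\'aros \cite{Mes}. He showed that the cokernel of a Haar random $p$-adic band matrix of width $w$ has the Cohen-Lenstra limit law exactly when $w-\log_p n\rightarrow\infty$. Modulo $p$ this concerns the single factor $\phi=z$. Almost all of the degree of a characteristic polynomial, however, lies in factors of degree comparable to $n$. For Gaussian Hermitian band matrices the transition to mean field behavior occurs only at width $\sqrt n$ (Yau and Yin \cite{YY}, Drogin \cite{Dro}).

We treat the whole conjugacy class, for the natural band matrices inside a classical group. Let $G=G(V)$ be a general linear, unitary, symplectic, or orthogonal group of dimension $n$. Fix a decomposition
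\[ V=V_1\perp\cdots\perp V_m,\qquad w\leq \dim V_i\leq 2w, \]
into non-degenerate subspaces (for the general linear group, a direct sum decomposition). Let $h_i$ be independent and uniform in $G(V_i\perp V_{i+1})$, acting trivially on the other summands, with $V_{m+1}=V_1$. A {\it brickwork} is the product of $h_1,\ldots,h_{m-1}$ in any fixed order, optionally multiplied on the right by $h_m$. The main example is
\[ g=(h_1h_3h_5\cdots)(h_2h_4h_6\cdots). \]
This is a band matrix of width $O(w)$, with periodic boundary if $h_m$ is used.

\begin{theorem} \label{Main} There are absolute constants $C,c>0$ with the following property. If $m\geq2$ and $w\geq C(\log m)^2$, then for every brickwork $g$ and every union $A$ of conjugacy classes of $G$,
\[ \left| P(g\in A)-\frac{|A|}{|G|}\right|\leq n^C q^{-cw/(\log m)^2}. \]
\end{theorem}

There is no restriction on the field. When $w$ is a large multiple of $(\log n)^3$, the bound is smaller than any given power of $1/n$. In the linear case, for instance, the expectation of $\prod_\phi x_{\phi,\lambda_\phi(g)}$ then agrees with the coefficient of $u^n$ in Theorem \ref{KS}, up to an error whose coefficients have a negligible sum of absolute values. Yet $g$ is made from only $O(n(\log n)^3)$ random field elements. The width cannot be reduced by more than a factor of order $(\log n)^2$.

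\begin{theorem} \label{Lower} If $q$ is fixed, $n\rightarrow\infty$, and $w\leq\frac{1}{20}\log_q n$, then the total variation distance between the conjugacy class of a brickwork and that of a uniform element tends to $1$.
\end{theorem}

In $Sp(n,2)$ the brickwork is the time-periodic Clifford circuit of Farshi, Toniolo, Gonz\'alez-Guill\'en, Alhambra, and Masanes \cite{Far}. They proved that the powers $g^t$ mix vectors for $t$ up to order $m$, with an error that grows with $t$. Our results control local correlations at all times simultaneously. Schuster, Haferkamp, and Huang \cite{SHH} used the same two layer pattern to reproduce low moments of Haar measure on the compact unitary group.

The proof joins chains of blocks two at a time, and keeps track of random vectors at both ends of each chain. A Kakeya estimate moves the randomness of these vectors from one place to another, at the cost of discarding a few of them. Only $\log_2 m$ rounds of joining are needed, so polylogarithmically many vectors suffice.

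Section \ref{EST} collects estimates for the classical groups, and Section \ref{KAK} proves the Kakeya estimate. Section \ref{JOIN} shows how to join two chains. Section \ref{PROOF} deduces Theorems \ref{Main} and \ref{Lower}. Section \ref{APP} gives applications, and Section \ref{SUGG} lists some open problems.

\section{The Finite Classical Groups: Useful Estimates} \label{EST}

All implied constants are absolute. The letters $C,c$ denote positive absolute constants which may change from line to line. Two distributions are {\it within $\epsilon$} if their total variation distance is at most $\epsilon$.

The four families can be handled together. Let $F$ be $\mathbb{F}_q$ in the symplectic and orthogonal cases, $\mathbb{F}_{q^2}$ in the unitary case, and $\mathbb{F}_q\times\mathbb{F}_q$ in the linear case. A {\it space} is a free $F$-module $V$ with a non-degenerate form $\langle\,,\rangle$ which is alternating, Hermitian, or the polar form of a quadratic form $Q$. Its dimension is its rank over $F$, and $G(V)$ is its isometry group. Orthogonal spaces in characteristic $2$ thus have even dimension. For Hermitian forms put $Q(x)=\langle x,x\rangle\in\mathbb{F}_q$.

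In the linear case $V=V^+\oplus V^-$ with $V^-$ dual to $V^+$. The Hermitian form is $\langle x,y\rangle=(y^-(x^+),x^-(y^+))$, and $G(V)=GL(V^+)$. We call $V^+$ and $V^-$ the {\it sides} of $V$. In the other cases $V$ is its own only side. A side is a vector space over a field $F_0$, which is $\mathbb{F}_q$ in the linear case and $F$ otherwise. Linear independence and codimension are always meant on each side.

We use the following standard facts \cite{KL}.
\begin{enumerate}
\item (Witt) Two independent tuples with the same inner products and values of $Q$ lie in the same orbit of $G(V)$. A space contains a copy of each smaller space of the same family.
\item The order of $G(V)$ is comparable to $q$ raised to the dimension of the algebraic group. Hence
\begin{equation} \label{order}
|G(A\perp B)|\asymp |G(A)|\,|G(B)|\,|F|^{\dim A\dim B}.
\end{equation}
\item In large dimension the derived group $G(V)'$ is $SL$, $SU$, $Sp$, or $\Omega$. Moreover $G(V)=G(A)G(V)'$ for every space $A\subseteq V$ of large dimension.
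\end{enumerate}

\begin{lemma} \label{position} Let $S$ be a space of dimension at least $3$, let $x\in S^j$ be independent, and let $Y\subseteq S$ have codimension at least $j+r$. If $h$ is uniform in $G(S)$, then $hx$ is independent modulo $Y$ with probability $1-O(q^{1-r})$.
\end{lemma}

\begin{proof}
The orbit of a non-zero vector in a side fills at least a fraction $1/(4q)$ of that side. So the vector is sent into $Y$ with probability at most $4q|F_0|^{-j-r}$. Sum over the fewer than $|F_0|^j$ non-zero combinations of $x$ on each side.
\end{proof}

Let $U_1,U_2$ be copies of a space $U_0$. Call $\tau\in G(U_1\perp U_2)$ {\it transversal} if $\tau U_1\cap U_1=0$.

\begin{lemma} \label{transversal} If $K=\dim U_0$ is large, then at least a fraction $c$ of $G(U_1\perp U_2)$ is transversal.
\end{lemma}

\begin{proof}
By (\ref{order}), the orbit of $U_1$ has size $\asymp|F|^{K^2}$. The complements of $U_1$ are the spans of $e+y$, where $e$ is a fixed basis of $U_2$ and $y\in U_1^K$. So it is enough to show that for uniform $y$ this span is a copy of $U_0$ with probability at least $c$.

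Let $\mathcal{F}$ be the additive group of all forms of the given kind on $F^K$, including the degenerate ones. Let $\Gamma(y)\in\mathcal{F}$ be the form pulled back by $y$. The set $\mathcal{T}$ of forms isometric to $U_0$ has density $\theta=|GL(K,F)|/(|G(U_0)||\mathcal{F}|)\asymp1$. We need the probability that $\Gamma(e)+\Gamma(y)\in\mathcal{T}$. It does not depend on the basis $e$, so $\Gamma(e)$ may be taken uniform in $\mathcal{T}$.

A non-trivial character of $\mathcal{F}$, evaluated at $\Gamma(y)$, is an additive character of a quadratic form in $y$ over $\mathbb{F}_q$. The polar form is the tensor product of a non-zero matrix with the form on $U_1$, so it has rank at least $K$. The mean of the character thus has modulus at most $q^{-K/2}$. By Parseval's identity the required probability is at least $\theta-q^{-K/2}$.
\end{proof}

\begin{lemma} \label{count} Let $\dim V=n$, let $e\in V^k$ be independent with $k\leq n/4$, and let $Y$ be spanned by at most $n/4$ vectors. The proportion of $x\in V$ which are independent modulo $Y$ and have prescribed values of $Q(x)$ and all $\langle x,e_i\rangle$ is
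\[ (1+O(q^{1-n/4}))\,q^{-1}|F|^{-k}. \]
In the symplectic case the condition on $Q$ and the factor $q^{-1}$ are omitted.
\end{lemma}

\begin{proof}
The linear conditions define a coset of $e^\perp$. The form has rank at least $n/2$ on $e^\perp$, so each non-trivial additive character of $Q$ has mean at most $q^{-n/4}$ in modulus on this coset. The vectors which are not independent modulo $Y$ make up a fraction $O(q^{-n/2})$ of the coset.
\end{proof}

We use one deep result about the classical groups.

\begin{theorem} (Larsen and Tiep \cite{LT}) \label{LT} There is an absolute constant $\sigma>0$ with the following property. Let $H$ be $SL$, $SU$, $Sp$, or $\Omega$ of large dimension $d$. Then $|\chi(s)|\leq\chi(1)^{1-\sigma\,{\rm supp}(s)/d}$ for all $s\in H$ and all irreducible characters $\chi$. Here ${\rm supp}(s)$ is the codimension of the largest eigenspace of $s$ over the algebraic closure.
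\end{theorem}

For each large integer $\kappa$, fix a space $A_0$ of dimension between $\kappa/5$ and $\kappa/4$, and a unipotent $s_0\in G(A_0)'$ of support at least $\kappa/20$. Given a tuple $x$ of vectors, choose uniformly an isometric embedding of $A_0$ into the span of $x$. Let $t(x)$ act as $s_0$ on the image and trivially on its orthogonal complement. If there is no embedding, put $t(x)=1$. Note that $t(x)$ fixes $x^\perp$ pointwise. For a space $S$, let $\mu_S$ be the uniform distribution on the conjugacy class of $s_0$ in $G(S)$.

\begin{lemma} \label{small} Let $\dim S=d\geq\kappa$.
\begin{enumerate}
\item If $x$ is uniform in $S^k$ and $\kappa/2\leq k\leq d$, then the law of $t(x)$ is within $O(q^{-c\kappa})$ of $\mu_S$.
\item Convolution by $\mu_S$ has $L^2$ norm at most $q^{-c\kappa}$ on functions with mean zero on every coset of $G(S)'$.
\item There is an absolute constant $C_1$ such that the product of $\lceil C_1d/\kappa\rceil$ independent samples from $\mu_S$ is within $q^{-d}$ of uniform on $G(S)'$.
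\end{enumerate}
\end{lemma}

\begin{proof}
On a side, a fixed non-trivial combination of $x$ is orthogonal to all of $x$ with probability at most $|F_0|^{-d}+|F_0|^{1-k}$. The kernel of the Gram matrix of $x$ therefore has expected size at most $|F_0|+2$. By Markov's inequality the rank of this matrix exceeds $\kappa/4$ with probability $1-O(q^{-c\kappa})$, and then $A_0$ embeds in the span. The law of $t(x)$ is conjugation invariant, so Part 1 follows.

Non-trivial irreducible characters of $G(S)'$ have degree at least $q^{cd}$ \cite{LS}, and there are at most $q^{Cd}$ of them \cite{LP}. By Theorem \ref{LT}, the eigenvalue of $\mu_S$ at $\chi$ has modulus at most $\chi(1)^{-\sigma\kappa/20d}$. This gives Part 2. After $R$ steps the square of the total variation distance is at most $\sum_{\chi\neq1}\chi(1)^{2-R\sigma\kappa/10d}$, which gives Part 3.
\end{proof}

\section{A Kakeya Estimate} \label{KAK}

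Adding random combinations of uniform vectors to a tuple makes the tuple nearly uniform, even when it depends on those vectors. This phenomenon comes from Dvir's work on Kakeya sets \cite{Dv}. The next lemma adapts the method of multiplicities of Dvir, Kopparty, Saraf, and Sudan \cite{DKSS}, as applied to subspaces by Kopparty, Lev, Saraf, and Sudan \cite{KLSS}. Related estimates were proved by Dhar and Dvir \cite{DD}.

Write $\mult(P,z)$ for the order of vanishing of a polynomial $P$ at $z$. We use the following result of \cite{DKSS}: if $P\neq0$ has degree $d$ and the coordinates of $z$ are independent and uniform in a finite subset $L$ of a field, then $\mathbb{E}\mult(P,z)\leq d/|L|$.

\begin{lemma} \label{kakeya} Let $E=\mathbb{F}_q^N$. Let $b\in E^{k+r}$ and $y\in E^k$ be jointly distributed, and suppose that $b$ has density at most $M$ with respect to the uniform distribution. Let $X$ be an independent uniform $k\times(k+r)$ matrix over $\mathbb{F}_q$. Then $z=y+Xb$ is within $\sqrt{NMq^{-r}/2}$ of uniform on $E^k$.
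\end{lemma}

\begin{proof}
Identify $\mathbb{F}_q^k$ with $L=\mathbb{F}_{q^k}$. Then $z=y+\sum x_ib_i\in L^N$, where the $x_i$ are independent and uniform in $L$. We claim that every non-zero polynomial $P$ of degree $d$ on $L^N$ satisfies
\begin{equation} \label{mult}
\mathbb{E}\mult(P,z)\leq dq^{-k}(1+Mq^{-r}).
\end{equation}

Let $P_d$ be the top homogeneous part of $P$. Inside $\bar{\mathbb{F}}_q$, take a basis $\theta_1,\ldots,\theta_{k+r}$ of $\mathbb{F}_{q^{k+r}}$ over $\mathbb{F}_q$, and put $a=\mult(P_d,\sum\theta_ib_i)$. The point $\sum\theta_ib_i$ has density at most $M$ in $\mathbb{F}_{q^{k+r}}^N$, so $\mathbb{E}a\leq Mdq^{-k-r}$. Given $b$ and $y$, choose a Hasse derivative $\partial$ of order $a$ with $\partial P_d(\sum\theta_ib_i)\neq0$. The polynomial $R(x)=\partial P(y+\sum x_ib_i)$ is non-zero, since its part of degree $d-a$ does not vanish at $x=\theta$. Also $\mult(P,z)\leq a+\mult(R,x)$. Averaging over $x$ and then over $b,y$ proves (\ref{mult}).

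Let $\rho$ be the density of $z$, so that the values of $\rho$ sum to $q^{kN}$. Let $T\rightarrow\infty$. Vanishing to order $\lfloor T\rho^{1/N}\rfloor$ at every point of $L^N$ imposes $(1+o(1))T^Nq^{kN}/N!$ linear conditions. Some non-zero $P$ of degree at most $(1+o(1))Tq^k$ satisfies them. Hence (\ref{mult}) gives $\mathbb{E}\rho(z)^{1/N}\leq1+Mq^{-r}$. By Jensen's inequality $\mathbb{E}\log\rho(z)\leq NMq^{-r}$, and Pinsker's inequality finishes the proof.
\end{proof}

For a random variable $\xi$ and a non-negative function $\pi$, write $\xi\preceq_\epsilon\pi$ if
\[ \sum_x \left(P(\xi=x)-\pi(x)\right)^+\leq\epsilon. \]

\begin{cor} \label{move} Let $\zeta$ be a random variable which determines $\mathbb{F}_q$-vector spaces $E\subseteq E'$ of dimension at most $2n$. Let $b\in E^{k'}$ and $y\in (E')^k$ be random, with $k'\geq k+r$. Suppose that given $(\zeta,b)$, the image of $y$ in $(E'/E)^k$ is uniform. Suppose also that
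\[ (\zeta,b)\preceq_\epsilon\pi(\zeta)|E|^{-k'},\qquad \sum_\zeta\pi(\zeta)\leq\Lambda. \]
Put $z=y+Xb$ with $X$ independent and uniform, and put $\epsilon'=\epsilon+\sqrt{\Lambda nq^{-r}}$. Then:
\begin{enumerate}
\item $(\zeta,z)\preceq_{\epsilon'}\pi(\zeta)|E'|^{-k}$.
\item $(\zeta,z)$ is within $\epsilon'$ of $(\zeta,z')$, where $z'$ is uniform in $(E')^k$ given $\zeta$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\nu$ be the minimum of the law of $(\zeta,b)$ and its stated bound. It has mass at least $1-\epsilon$, and its marginal satisfies $\nu(\zeta)\leq\pi(\zeta)$. Under $\nu$, condition on $\zeta$ and on the coset of $y$. Then $b$ has density at most $\pi(\zeta)/\nu(\zeta)$, and Lemma \ref{kakeya} applies inside that coset. By the Cauchy-Schwarz inequality the errors sum to at most $\sum_\zeta\sqrt{\nu(\zeta)\pi(\zeta)nq^{-r}}\leq\sqrt{\Lambda nq^{-r}}$. Restoring the discarded mass gives both assertions.
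\end{proof}

\section{Joining Two Chains} \label{JOIN}

A decomposition $V=V_1\perp\cdots\perp V_m$ with $w\leq\dim V_i\leq2w$ will be called a {\it chain}. Its {\it sweep} is $g=h_1h_2\cdots h_{m-1}$, or a uniform element of $G(V_1)$ if $m=1$. Note that $g^{-1}$ is the sweep of the reversed chain. For a tuple $u$ of vectors, let $\K_\ell(g,u)$ be the span of $u,gu,\ldots,g^{\ell-1}u$. If $u$ lies in $V_1$ then $g^iu$ lies in $V_1\perp\cdots\perp V_{i+1}$, so $V_m$ is orthogonal to $\K_{m-1}(g,u)$.

\begin{lemma} \label{spread} Let $g$ be a sweep and let $u$ be uniform in $V_1^j$, where $j\leq w-r$. Let $\alpha_i$ be the $V_{i+1}$ component of $g^iu$. With probability $1-O(mq^{1-r})$ each of $\alpha_0,\ldots,\alpha_{m-1}$ is an independent tuple, and hence so is $(u,gu,\ldots,g^{m-1}u)$. The law of $\alpha_{m-1}$ is invariant under $G(V_m)$.
\end{lemma}

\begin{proof}
The tuple $\alpha_i$ is the $V_{i+1}$ component of $h_i\alpha_{i-1}$, and $\alpha_{i-1}$ does not involve $h_i$. This gives the invariance. For the first assertion apply Lemma \ref{position} at each step, with $Y=V_i$.
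\end{proof}

If $\xi$ is a random list of group elements and vectors, let $\xi^*$ be its image under one independent uniform element of $G(V)$. This element acts on the group elements by conjugation.

Let $g$ be the sweep of a chain, and let $u\in V_1^j$ and $v\in V_m^{j'}$ be uniform, all three being independent. Call the chain {\it $(k,\epsilon)$-good} if for all $0\leq j,j'\leq k$, the triple $(g,u,v)^*$ is within $\epsilon$ of the following {\it reference law}:
\begin{center}
$(g,u)$ is uniform in $G(V)\times V^j$, and $v$ is uniform in $\left(\K_{m-1}(g,u)^\perp\right)^{j'}$.
\end{center}
A chain of length one is $(k,0)$-good for every $k$. The aim of this section is the following result.

\begin{theorem} \label{Join} Let $C_0$ be a large enough absolute constant. Let $r\geq C_0$ be an integer, put $\kappa=\lceil C_0\sqrt{wr}\,\rceil$, and suppose that $4\kappa\leq k\leq w/4$. Suppose that the chains
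\[ W_1=V_1\perp\cdots\perp V_a,\qquad W_2=V_{a+1}\perp\cdots\perp V_m \]
and their reversals are $(k,\epsilon)$-good. Then $V=W_1\perp W_2$ and its reversal are $(k-2\kappa,O(\delta))$-good, where $n=\dim V$ and $\delta=\epsilon+n^2q^{-r/2}$.
\end{theorem}

We may assume that $\delta$ is smaller than any given absolute constant. The hypotheses imply that $r\leq\kappa/C_0$, so errors of size $q^{-c\kappa}$ are $O(q^{-r})$. Let $K$ be the even member of $\{k-\kappa-1,k-\kappa\}$. Put
\[ J=K-3r,\qquad \ell_1=a-1,\qquad \ell_2=m-a-1,\qquad \ell=\ell_1+\ell_2+1=m-1. \]
Fix $j\leq k-2\kappa$, and take $u\in V_1^j$ and $v\in V_m^J$ uniform. Write $G=G(V)$, $G_i=G(W_i)$, and $S=V_a\perp V_{a+1}$. Let $g_1,g_2$ be independent sweeps of $W_1,W_2$.

The sweep of $V$ is distributed as $g_1hg_2$ with $h$ uniform in $G(S)$. We first replace $h$ by an element acting on only part of $S$, and then enlarge it. For every $\tau\in G(S)$, the element $f=g_1\tau g_2$ satisfies
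\begin{equation} \label{early}
f^iu=g_1^iu\quad(0\leq i\leq\ell_1),\qquad f^{-i}v=g_2^{-i}v\quad(0\leq i\leq\ell_2).
\end{equation}

Call a triple $(f,u,v)\in G\times V^j\times V^J$ {\it admissible} if $v\perp\K_\ell(f,u)$ and the vectors
\begin{equation} \label{vectors}
u,fu,\ldots,f^{\ell_1}u,\qquad v,f^{-1}v,\ldots,f^{-\ell_2}v
\end{equation}
are jointly independent. The first condition says that the two lists in (\ref{vectors}) are orthogonal to each other. By (\ref{early}) and Lemma \ref{spread}, the triple $(g_1\tau g_2,u,v)$ is admissible with probability $1-O(\delta)$. Define
\[ \pi(f,u,v)=\frac{|F|^{jJ\ell}}{|G|\,|V|^{j+J}} \]
on admissible triples, and $\pi=0$ elsewhere.

\begin{lemma} \label{mass} The total mass of $\pi$ is $O(1)$.
\end{lemma}

\begin{proof}
Take $(f,u,v)$ uniform and reveal the vectors (\ref{vectors}), of which there are at most $n/4$. Stop as soon as they become dependent. Begin with $u$ and $v$. The probability that $u$ is independent and $v\perp u$ is at most $|F|^{-jJ}$.

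Next reveal $fu,\ldots,f^{\ell_1}u$ one vector at a time. By Witt's theorem each new image is uniform among the vectors independent of the earlier images which have the required value of $Q$ and inner products with those images. The earlier images together with $v$ are independent. By Lemma \ref{count}, the new image is orthogonal to $v$ with probability $(1+O(q^{1-n/4}))|F|^{-J}$.

Finally reveal $f^{-1}v,\ldots,f^{-\ell_2}v$. In the same way each new vector is orthogonal to $f^{\ell_1}u$ with probability $(1+O(q^{1-n/4}))|F|^{-j}$. So a uniform triple is admissible with probability $O(|F|^{-jJ\ell})$.
\end{proof}

\begin{center}
{\bf A Narrow Bridge}
\end{center}

Fix a space $U_0$ of dimension $K$. Choose $e_1\in V_a^K$ and $e_2\in V_{a+1}^K$ uniformly, conditioned to be bases of copies $U_1,U_2$ of $U_0$. By (\ref{order}), the conditioning events have probability at least $c$. Let $\tau$ be uniform among the transversal elements of $G(U_1\perp U_2)$, and put $f=g_1\tau g_2$.

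\begin{lemma} \label{bridge} $(f,u,v)^*\preceq_{O(\delta)}C\pi$.
\end{lemma}

\begin{proof}
Call the construction just described the real model. In the {\it ideal model}, $(g_1,u,e_1)$ and $(g_2,e_2,v)$ are independent and have the reference laws of $W_1$ and $W_2$, with the same conditioning on $e_1,e_2$. The elements $\tau$ and $f$ are then formed as before. Since both chains are good, the two models can be coupled to agree up to an element of $G_1\times G_2$ with probability $1-O(\epsilon)$. The conditioning events also have probability at least $c$ under the reference laws. We work in the ideal model unless otherwise stated. Equation (\ref{early}) still holds there.

\medskip
{\it Step 1: A pointwise bound.} Let $x\in W_1$. By transversality, $fx\in W_1$ if and only if $x\perp U_1$. Now let $x\in W_2$. Then $f^{-1}x=g_2^{-1}\tau^{-1}x$ lies in $W_2$ if and only if $x\perp\tau U_1$. As $\tau U_1$ projects onto $U_2$, this means that $x\perp U_2$, and in that case $f^{-1}x=g_2^{-1}x$. Thus $f$ determines $U_1$ and $U_2$.

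If also $f=\tilde g_1\tilde\tau\tilde g_2$, then $\tilde g_1^{-1}g_1$ fixes $W_1\cap U_1^\perp$ pointwise, so it lies in $G(U_1)$. Likewise $g_2\tilde g_2^{-1}\in G(U_2)$. Each value of $f$ therefore arises from at most $|G(U_0)|^2$ triples $(g_1,\tau,g_2)$.

The index of $\K_{\ell_1}(g_1,u)^\perp$ is at most $|F|^{j\ell_1}$. Using Lemma \ref{transversal} and (\ref{order}), the point probabilities of $(g_1,u,U_1)$, of $(g_2,U_2)$, and of $\tau$ given these are at most
\[ \frac{C|F|^{K^2+jK\ell_1}}{|G_1||W_1|^{j+K}},\qquad
\frac{C|F|^{K^2}}{|G_2||W_2|^{K}},\qquad
\frac{C}{|G(U_0)|^2|F|^{K^2}}. \]
Hence every value of $(f,u)$ has probability at most
\begin{equation} \label{point}
\frac{C|F|^{K^2+jK\ell_1}}{|G_1||G_2||W_1|^j|V|^K}.
\end{equation}

\medskip
{\it Step 2: Generators of $W_2$.} For $s\geq1$ put
\[ L_s=\{x\in W_2:f^{-i}x\in W_2\mbox{ for }0\leq i<s\}=W_2\cap\K_{s-1}(g_2,e_2)^\perp. \]
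The space $L_1/L_2$ is dual to $U_2$, and $f^{-1}$ induces injections $L_{s+1}/L_{s+2}\rightarrow L_s/L_{s+1}$.

The $L_s$ are eventually zero unless on some side $e_2$ lies in a proper $g_2$-invariant subspace. By Burnside's lemma, the expected number of subspaces of codimension $i$ invariant under a uniform element is the number of orbits on such subspaces. By Witt's theorem this is $O(i)$. So the exception has probability $O(\sum_i iq^{-Ki})=O(q^{-K})$, and we discard it.

Work on one side. Define $s_1\geq\cdots\geq s_K\geq1$ by $\#\{i:s_i\geq s\}=\dim L_s/L_{s+1}$. These are the controllability indices of linear systems theory \cite{Bru}, and their sum is $\dim W_2$. For each $s$, choose vectors $b_i\in L_s$, one for each $i$ with $s_i=s$, which form a basis of $L_s/(L_{s+1}+f^{-1}L_{s+1})$. Then
\begin{equation} \label{basis}
\{f^{-t}b_i:1\leq i\leq K,\ 0\leq t<s_i\}\mbox{ is a basis of this side of }W_2.
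\end{equation}
Let $D$ be the number of distinct $s_i$, and put $\Delta=\sum_{i,i'}(s_i-s_{i'}-1)^+$. Since
\[ \sum_i\dim L_{s_i}=\sum_{i,i'}(s_{i'}-s_i+1)^+=K^2+\Delta, \]
and a random square matrix is invertible with probability at least $1/4$, there are at least $4^{-D}|F_0|^{K^2+\Delta}$ choices of the $b_i$.

Make this choice uniformly on each side, obtaining $b\in V^K$. Let $\s$ record the indices on all sides, and let $\omega(\s)$ be the product over the sides of $4^D|F_0|^{-\Delta}$. By (\ref{basis}), $\s$ and $(f,u,b)^*$ determine the image of $W_2$ under the averaging element. That element therefore lies in a known coset of $G_1\times G_2$. Combining this with (\ref{point}), every value of $(\s,(f,u,b)^*)$ has probability at most
\begin{equation} \label{key}
C\omega(\s)\,\frac{|F|^{jK\ell_1}|W_2|^j}{|G|\,|V|^{j+K}}.
\end{equation}

On a side, the numbers $(s_i-s_K-1)^+$ form a partition of size at most $\Delta$. This partition determines the indices, because their number and sum are fixed. It also shows that $D\leq2+\sqrt{2\Delta}$. The number of such partitions is $e^{O(\sqrt\Delta)}$. Therefore $\sum_\s\omega(\s)=O(1)$, and the terms with $\Delta>r$ on some side contribute $O(q^{-r/2})$.

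The law of $\s$ does not depend on $j$, and (\ref{key}) with $j=0$ gives $P(\s)\leq C\omega(\s)$. So with probability $1-O(\delta)$ we have $\Delta\leq r$ on each side. In this case:
\begin{itemize}
\item The indices take at most three values, since $s_1-s_K\geq3$ would force $\Delta\geq K-1$.
\item At most $r$ indices are smaller than $s_1-1$.
\item $s_K\geq\dim W_2/K-2\geq4(\ell_2+1)-2\geq\ell_2+2$.
\end{itemize}

\medskip
{\it Step 3: The constraints imposed by $u$.} Again work on one side, and let $T_s$ be its intersection with $\K_{\ell_1+s}(f,u)^\perp$. By (\ref{early}) we have $L_s\subseteq T_s$. We claim that with probability $1-O(\delta)$,
\begin{equation} \label{codim}
{\rm codim}\,T_s=j(\ell_1+s)\quad\mbox{and}\quad L_{s'}+T_s=T_{s'}\qquad(1\leq s'\leq s\leq s_1).
\end{equation}
This event is invariant under $G_1\times G_2$, so it may be checked in the real model. Lemma \ref{spread} gives the codimension of $T_1$.

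Let $\alpha$ be the $V_a$ component of $g_1^{\ell_1}u$, and let $\beta$ be the $W_2$ component of $f^{\ell_1+1}u$. Then $\beta$ is the image of $\alpha$ under the surjection $V_a\rightarrow U_2$ which applies $\tau$ and projects. For $x\in L_s$,
\[ \langle f^{\ell_1+s}u,x\rangle=\langle\beta,f^{1-s}x\rangle. \]
The images $N_s$ of $f^{1-s}L_s$ in $L_1/L_2$ decrease with $s$, and $\dim N_s=\#\{i:s_i\geq s\}$. So for $s<s_1$ they all contain $N_{s_1-1}$, which has dimension at least $K-r\geq j+r$.

The space $N_{s_1-1}$ depends only on $(g_2,e_2)$. The tuple $\alpha$ is stochastically independent of $(g_2,e_1,e_2,\tau)$, and its law is $G(V_a)$-invariant. By Lemmas \ref{spread} and \ref{position}, with probability $1-O(\delta)$ pairing with $\beta$ maps $N_{s_1-1}$ onto $F_0^j$. Then for each $s<s_1$, pairing with $f^{\ell_1+s}u$ maps $L_s$ onto $F_0^j$. Hence $T_{s+1}$ has codimension $j$ in $T_s$, and $L_s+T_{s+1}=T_s$. This proves (\ref{codim}).

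\medskip
{\it Step 4: Exchanging $b$ for $v$.} Condition on the likely events of Steps 2 and 3, none of which involves $v$. By (\ref{codim}), the bound (\ref{key}) becomes
\begin{equation} \label{tight}
\frac{C\omega(\s)}{|G|\,|V|^j}\prod_{\rm sides}\ \prod_{i=1}^K\frac{1}{|T_{s_i}|}.
\end{equation}
Since $b_i\in T_{s_i}$, this function has total mass $O(1)$. Given everything else, $v$ is uniform in $L_{\ell_2+1}^J$.

On a side, group the $b_i$ according to the value $s$ of $s_i$. There are at most three groups and $J=K-3r$. So the $J$ vectors of $v$ on this side can be shared among the groups, with a group of size $k'$ receiving at most $(k'-r)^+$ of them. A group which receives none is simply summed out of (\ref{tight}).

For any other group $b'$, let $y$ be the vectors it receives. Apply Corollary \ref{move} to the starred data with $E=T_s$ and $E'=T_{\ell_2+1}$. Here $\zeta$ consists of $\s,f,u$, the untreated groups, and the parts of $v$ already treated. The hypothesis on $y$ holds by (\ref{codim}). Since $b'$ lies in $L_s\subseteq L_{\ell_2+1}$, replacing $y$ by $y+Xb'$ does not change the joint law. So in (\ref{tight}) we may replace $b'$ and its factors $|T_s|^{-1}$ by $y$ and one factor $|T_{\ell_2+1}|^{-1}$ for each of its vectors. The cost is $O(\delta)$.

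After at most six such steps, sum over $\s$. By (\ref{codim}) the resulting bound for $(f,u,v)^*$ is $C|F|^{jJ\ell}/(|G||V|^{j+J})$. As the triple is admissible with probability $1-O(\delta)$, the lemma follows.
\end{proof}

\begin{center}
{\bf Widening the Bridge}
\end{center}

\begin{lemma} \label{widen} The sweep $g$ of $V$ satisfies $(g,u,v)^*\preceq_{O(\delta)}C\pi$.
\end{lemma}

\begin{proof}
Return to the real model. Take further independent uniform tuples $x_1\in V_a^\kappa$ and $x_2\in V_{a+1}^\kappa$. Then $x=x_1+g_2^{-1}x_2$ is uniform in $(g_2^{-1}S)^\kappa$. Define
\[ T=T(f,u,v)=\{f^iu\ (0\leq i<\ell_1),\ \ f^{-i}v\ (1\leq i\leq\ell_2)\}^\perp. \]
By (\ref{early}), $T$ contains $g_2^{-1}S$.

Since $K+\kappa\leq k$, the goodness of $W_1$ applies to $(g_1,u,(e_1,x_1))$, and that of the reversal of $W_2$ applies to $(g_2^{-1},v,(e_2,x_2))$. Average over $G_1\times G_2$. Up to an error $O(\epsilon)$, and given all other data, the entries of $x_1$ and $x_2$ are then independent and uniform in $W_1\cap\K_{\ell_1}(g_1,u)^\perp$ and $W_2\cap\K_{\ell_2}(g_2^{-1},v)^\perp$ respectively. This says that $x$ is uniform in $T^\kappa$. With Lemma \ref{bridge} we obtain
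\begin{equation} \label{round}
(f,u,v,x)^*\preceq_{O(\delta)}C\pi(f,u,v)\,|T|^{-|x|},
\end{equation}
where $|x|$ is the length of the tuple $x$. Now repeat the following two operations.

First replace $f$ by $ft$, where $t=t(x)$. When $x$ lies in $T$, the element $t$ fixes every vector in the definition of $T$. Hence the vectors (\ref{vectors}) are the same for $ft$ as for $f$. For fixed $x$ and $t$, the map $f\mapsto ft$ therefore permutes the admissible triples for which $x$ lies in $T$, and it preserves $T$. So (\ref{round}) remains true with no loss.

Second replace $x$ by $y+Xx$, where $y$ is a fresh uniform tuple in $g_2^{-1}S$ of length $|x|-r$. Apply Corollary \ref{move} with $E=E'=T$, using Lemma \ref{mass}. Then (\ref{round}) remains true with the same $C$, and the error increases by $O(\sqrt nq^{-r/2})$. The new tuple $g_2x$ is uniform in $S$ and independent of everything before it.

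Do this $R=\lceil C_1\dim S/\kappa\rceil$ times. For large $C_0$ we have $Rr\leq\kappa/2$, so $x$ always has length at least $\kappa/2$. The errors add up to $O(\delta)$. At the end $f=g_1\tau t_1'\cdots t_R'g_2$, where the $t_i'$ are the conjugates by $g_2$ of the successive elements $t$. They are independent of one another and of $(g_1,\tau,g_2,u,v)$. By Lemma \ref{small}, their product is within $O(\delta)$ of uniform on $G(S)'$.

The law of $g_1$ is invariant under right multiplication by $G(V_a)$, and $G(V_a)G(S)'=G(S)$. So the final triple $(f,u,v)$ is within $O(\delta)$ of $(g,u,v)$.
\end{proof}

\begin{center}
{\bf Proof of Theorem \ref{Join}}
\end{center}

It remains to pass from the upper bound of Lemma \ref{widen} to an approximate equality. By Lemma \ref{spread}, the space $E=\K_\ell(g,u)^\perp$ has index $|F|^{j\ell}$ with probability $1-O(\delta)$. In that case $\pi\leq|G|^{-1}|V|^{-j}|E|^{-J}$.

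Apply Part 2 of Corollary \ref{move} to the starred data, with $\zeta=(g,u)$, $E'=E$, $b=v$, and $y$ a fresh uniform tuple in $V_m^{J-r}$. The tuple $v'=y+Xv$ is again uniform in $V_m^{J-r}$ and independent of $(g,u)$. We conclude:
\begin{quote}
($\dagger$) Up to an error $O(\delta)$, the last entry of $(g,u,v')^*$ is uniform in $(\K_\ell(g,u)^\perp)^{J-r}$ given the first two.
\end{quote}
Note that $J-r\geq k-2\kappa\geq2\kappa$. The hypotheses are symmetric, so ($\dagger$) also holds for the reversed chain. Its case $j=0$ shows that in $(g,u)^*$, the tuple $u$ is uniform given $g$ up to an error $O(\delta)$. So we only need to prove that the law $\nu$ of $g^*$ is within $O(\delta)$ of uniform.

Take $j=0$. The element $t(v')$ lies in $G(V_m)$ and is independent of $g$, so $g\,t(v')$ has the same law as $g$. By ($\dagger$) and Part 1 of Lemma \ref{small}, $\nu$ is within $O(\delta)$ of $\nu*\mu_V$. Lemma \ref{widen} shows that $\nu$ has density at most $C$ once a mass $O(\delta)$ is removed. Also $\nu$ gives equal mass to the cosets of $G'$. By Part 2 of Lemma \ref{small}, $\nu*\mu_V$ is therefore within $O(\delta+q^{-c\kappa})$ of uniform. The same follows for $\nu$. $\Box$

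\section{The Cycle Index of a Brickwork} \label{PROOF}

Theorem \ref{Main} is the case $k=0$ of the following result.

\begin{theorem} \label{Marked} Let $m\geq2$ and $w\geq C(\log m)^2$. Let $g$ be a brickwork, and let $x$ be independent of $g$ and uniform in $(V_m\perp V_1)^k$, where $k\leq w/8$. Then $(g,x)^*$ is within $n^Cq^{-cw/(\log m)^2}$ of uniform on $G\times V^k$.
\end{theorem}

\begin{proof}
Put $L=\lceil\log_2m\rceil$ and $r=\lfloor cw/L^2\rfloor$, with $c$ so small that $\kappa=\lceil C_0\sqrt{wr}\,\rceil\leq w/(40L)$. The hypothesis on $w$ ensures that $r\geq C_0$. By Theorem \ref{Join} and induction on $i\leq L$, every subchain of length at most $2^i$, in either direction, is
\[ (\lfloor w/4\rfloor-2i\kappa,\ C^in^2q^{-r/2})\mbox{-good}. \]
The first parameter stays above $w/6$, and hence above $4\kappa$. So if $g_0$ is the sweep and $v$ is uniform in $V_m^{\lfloor w/6\rfloor}$, then $(g_0,v)^*$ is within $n^Cq^{-r/2}$ of uniform.

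The same holds when $g_0$ is the product of $h_1,\ldots,h_{m-1}$ in any order. Indeed, a cyclic rotation puts $h_{m-1}$ last. Suppose that the word has the form $A_1h_iA_2h_{i+1}\cdots h_{m-1}$, where $A_1,A_2$ involve only indices below $i$. Then $A_2$ commutes with the factors to its right, so conjugation by $A_2$ gives $A_2A_1h_i\cdots h_{m-1}$. Continuing in this way we reach the sweep. None of these conjugations uses $h_{m-1}$, so they all fix $v$.

Put $S=V_m\perp V_1$. Corollary \ref{move}, with $E=E'=V$ and $y$ uniform in $S$, replaces $v$ by a uniform tuple $x$ in $S$ which is shorter by $r$. This proves the theorem when $h_m$ is absent.

If $h_m$ is present, run the two operations of Lemma \ref{widen} on $(g_0,x)$, with $T=V$ and fresh tuples from $S$. The first preserves the uniform distribution, and the second adds an error at most $\sqrt nq^{-r/2}$. After $\lceil C_1\dim S/\kappa\rceil$ rounds, more than $w/8$ vectors remain, and $g_0$ has been multiplied by an independent, nearly uniform element of $G(S)'$. The law of $g_0$ is invariant under right multiplication by $G(V_1)$, so that element may be replaced by $h_m$.
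\end{proof}

\noindent {\sc Proof of Theorem \ref{Lower}:} Fix a side. For each even $i<m$, choose a non-zero vector of $V_i$ in this side. It is fixed by both $h_{i-1}$ and $h_i$ with probability at least $q^{-16w}\geq n^{-4/5}$, and then it is fixed by $g$. These events are independent, and $m\geq n/2w$. So the dimension of the fixed space of $g$ tends to infinity in probability. By Burnside's lemma, a uniform element fixes on average at most $q+1$ vectors of the side. $\Box$

\section{Application: The Characteristic Polynomial, the Order, and Periodic Clifford Circuits} \label{APP}

In this section $q$ is fixed, $n\rightarrow\infty$, and $w\geq C(\log n)^3$. The constant is chosen so that the error in Theorem \ref{Marked} is at most $n^{-2}$. Limit laws for class functions then pass from the uniform distribution to a brickwork $g$. So do estimates for events of probability about $1/n$, and for the means of class functions bounded by $n$.

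\begin{center}
{\bf Application 1: The Characteristic Polynomial}
\end{center}

\begin{cor} Let $g$ be a brickwork.
\begin{enumerate}
\item In $GL(n,q)$ and $Sp(n,q)$, the characteristic polynomial of $g$ is irreducible with probability $(1+o(1))/n$.
\item In $GL(n,q)$, the degrees of its irreducible factors, ordered and divided by $n$, converge to the Poisson-Dirichlet law of parameter $1$. The number of factors is asymptotically normal with mean and variance $\log n$.
\item In $U(n,q)$ and $Sp(n,q)$, the mean number of factors is $\frac32\log n+O(1)$.
\item In $GL(n,q)$, the probability that $g$ is semisimple tends to the Rogers-Ramanujan product
\[ \prod_{i\geq1,\ i\equiv0,\pm2\ ({\rm mod}\ 5)}\frac{1-q^{1-i}}{1-q^{-i}}. \]
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{Main} it suffices to know these statements for uniform elements. Part 2 is due to Hansen \cite{Han} and to Goh and Schmutz \cite{GS}. Parts 3 and 4 are in \cite{Ful}. For Part 1, there are $(1+o(1))q^n/n$ classes of irreducible elements in $GL(n,q)$, each with centralizer of order $q^n-1$. In $Sp(n,q)$ the corresponding numbers are $(1+o(1))q^{n/2}/n$ and $q^{n/2}+1$.
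\end{proof}

\begin{center}
{\bf Application 2: The Order}
\end{center}

\begin{cor} A brickwork in $GL(n,q)$ has order $q^{n-(\log n)^{2+o(1)}}$ with probability tending to $1$. Its average order is $q^n/n^{1+o(1)}$.
\end{cor}

\begin{proof}
For uniform elements these are theorems of Schmutz \cite{Sch} and Stong \cite{St2}. Every order is less than $q^n$, so the two averages differ by at most $q^n/n^2$.
\end{proof}

\begin{center}
{\bf Application 3: Periodic Clifford Circuits}
\end{center}

\begin{cor} \label{times} Let $x_1,\ldots,x_k$ be independent uniform vectors in $V_m\perp V_1$, where $k\leq w/8$. The law of the whole array
\[ \left(\langle g^tx_i,x_{i'}\rangle\right)_{t\in\mathbb{Z},\ 1\leq i,i'\leq k} \]
is within $n^{-2}$ of its law for a uniform element of $G$ and uniform vectors in $V$.
\end{cor}

\begin{proof}
The array is the same for $(g,x)$ and for $(g,x)^*$, so Theorem \ref{Marked} applies.
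\end{proof}

In the model of \cite{Far}, vectors are Pauli operators, and $\langle g^tx_i,x_{i'}\rangle$ records whether two of them commute after $t$ periods. Suppose that each site has at least a large multiple of $(\log m)^3$ qubits. Corollary \ref{times} then says that these local observations, continued for all time, cannot distinguish the nearest neighbor circuit from a uniformly random Clifford operator.

\section{Suggestions for Future Research} \label{SUGG}

\begin{enumerate}
\item Find the exact threshold. Theorems \ref{Main} and \ref{Lower} place it between $\log n$ and $(\log n)^3$, and we have not closed this gap. In view of \cite{Mes}, we expect the order $\log n$.

\item Study narrower bands. The obstruction in Theorem \ref{Lower} comes from linear factors. Do the large factors still follow the Poisson-Dirichlet law for some $w=o(\log n)$?

\item Treat circuits with gates of bounded size and polylogarithmic depth. In particular, decide whether the conjugacy class of a product of $O(n\log n)$ random elementary transvections is close to uniform in $SL(n,q)$.
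\end{enumerate}

\end{document}
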